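\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\hi}{\mathcal{H}}
\newcommand{\hik}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Broadcasting of Quantum Observables:\\ Classical Memory, Quantum Memory, and an Infinite Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broadcastability is the strongest of five relations that describe the simultaneous measurement of quantum observables. In finite dimension it is a classical property, since every broadcastable set of observables can be broadcast by measuring the input and preparing the outputs. It is shown that this fails in infinite dimension, already for two binary observables. Broadcastability splits into an infinite strict hierarchy, indexed by the Schmidt number of the broadcasting channel. Every value, including infinity, is required by some four-outcome observable, while a broadcastable three-outcome observable requires at most two. The sets of outcome distributions for which broadcasting is always classical are completely characterized.
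\end{abstract}

\maketitle

\section{Introduction}

Observables that can be measured simultaneously are not all equally classical. Heinosaari \cite{H16} made this precise by arranging five relations into a hierarchy. From the strongest to the weakest, they are broadcastability, one-side broadcastability, mutual nondisturbance, nondisturbance and compatibility. He also characterized the first four for qubit observables.

The strongest relation asks for a channel with two outputs, each of which reproduces the statistics of both observables. The obvious way to build such a channel is to measure the input, copy the outcome and prepare two new systems. In finite dimension nothing else is ever needed \cite{HJP23,J24}. The same is true for the broadcasting of states in infinite dimension \cite{J26}.

The hierarchy was formulated also for infinite dimensional systems, and there the picture for observables has remained incomplete. Is every broadcastable pair still classical in this sense? If not, how much quantum information must pass from the input to the outputs, and which property of the observables decides this?

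We will show that the first question has a negative answer. There is a broadcastable pair of binary observables that no entanglement breaking channel preserves. We grade broadcastable pairs by the size of the quantum memory they require, and prove that all grades are distinct (Prop.~\ref{prop:hierarchy}). The five relations thus extend to an infinite hierarchy.

We then locate the source of this phenomenon in the convex set of outcome distributions. If the faces of this set satisfy a simple closure condition, then broadcasting can be done classically in any dimension. If they do not, the same set is realized by broadcastable observables that require a quantum memory (Prop.~\ref{prop:main}). Finally, we determine the required memory for every broadcastable three-outcome observable and every broadcastable pair of binary observables (Prop.~\ref{prop:plane}).

\section{Broadcasting with a limited memory}\label{sec:memory}

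Let $\hi$ be a separable Hilbert space. States are density operators, and channels are completely positive trace preserving maps on trace class operators. As in \cite{H16}, an observable is a POVM with finitely many outcomes. We consider a finite set $\cA$ of observables and list all their effects in a tuple $a=(a_1,\ldots,a_n)$. The outcome probabilities in a state $\varrho$ form the vector
\begin{equation}
m(\varrho)=(\tr{\varrho a_1},\ldots,\tr{\varrho a_n}) \, .
\end{equation}
For a unit vector we write $m(\psi)=m(\kb{\psi}{\psi})$. We also write $\hat a=(\id,a)$, and $\hat x=(1,x)$ for $x\in\mathbb{R}^n$. Maps act on tuples componentwise, and sums of operators converge weakly.

A channel $\Psi$ on $\hi$ \emph{preserves} $\cA$ if $\Psi^*(a)=a$. A channel $\Lambda$ from $\hi$ to $\hi\otimes\hi$ \emph{broadcasts} $\cA$ if both of its marginals preserve $\cA$, that is,
\begin{equation}\label{eq:broad}
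\Lambda^*(\hat a\otimes\id)=\Lambda^*(\id\otimes\hat a)=\hat a \, .
\end{equation}
The zeroth component of \eqref{eq:broad} is just trace preservation.

A bipartite state has Schmidt number at most $r$ if it is the average, over some probability measure, of pure states of Schmidt rank at most $r$. A channel has Schmidt number at most $r$ if it produces only such states when applied to one side of a bipartite system \cite{CK06,Sh13}. This holds in particular if it has Kraus operators of rank at most $r$. Such a channel can be implemented with an $r$-dimensional quantum memory and unlimited classical memory.

\begin{definition}
The set $\cA$ is \emph{$r$-broadcastable} if it is broadcast by a channel of Schmidt number at most $r$. For a broadcastable set, the \emph{broadcasting rank} $\kappa(\cA)$ is the least such $r$, or $\infty$ if there is none.
\end{definition}

The channels of Schmidt number one are the entanglement breaking channels, and these are the measure-and-prepare channels \cite{HSW05}. A preparation can be repeated, so $\kappa(\cA)=1$ exactly when some entanglement breaking channel preserves $\cA$.

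The general properties of the five relations were studied in \cite{Mi21}. For $\dim\hi<\infty$, Heinosaari, Jen\v{c}ov\'a and Pl\'avala \cite{HJP23} proved that the broadcastable sets are the post-processings of a single norm-1 POVM. Jokinen \emph{et al.}\ \cite{J24} deduced that, in our notation, $\kappa(\cA)=1$ for all of them. They identified this property with the inability of $\cA$ to demonstrate contextuality, and asked whether their results extend to continuous variable systems. In \cite{J26} they proved the equivalence for states in infinite dimension. For observables they obtained the implication from entanglement breaking preservation to broadcastability, together with a splitting of broadcastable effects into a normal and a singular part. The structure of the singular part was left open.

Our results are phrased in terms of the following convex set.

\begin{definition}
The \emph{probability range} of $\cA$ is $W=\{m(\varrho):\varrho\text{ is a state}\}$. Its closure is denoted by $K$.
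\end{definition}

A \emph{face} of $W$ is a nonempty convex subset $F$ that contains the endpoints of every segment in $W$ whose interior it meets. We use the following standard facts \cite[Secs.~6 and 18]{Ro70}. The relative interiors $\ri F$ of the faces partition $W$. A nonempty intersection of faces is a face, and a proper subface has smaller dimension. Each face satisfies $F=W\cap\operatorname{aff}F=W\cap\overline F$ and $\ri\overline F=\ri F$. Finally,
\begin{equation}\label{eq:segment}
(1-t)x+tp\in\ri F \quad\text{if } x\in\overline F,\ p\in\ri F,\ 0<t\leq1 \, .
\end{equation}

Each face $F$ determines a closed subspace $\hi_F$ such that $m(\varrho)\in F$ if and only if $\varrho$ is supported in $\hi_F$. Indeed, a superposition of two pure states occurs in a convex decomposition of their equal mixture. The unit vectors with $m(\psi)\in F$ are therefore the unit vectors of a subspace. Its closedness and the claim about mixed states follow from $F=W\cap\overline F$ and the spectral decomposition. We denote the projection onto $\hi_F$ by $P_F$ and set $P_\emptyset=0$.

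A channel is called PPT if its composition with transposition is completely positive. Entanglement breaking channels are PPT, so the next observation restricts classical broadcasting.

\begin{proposition}\label{prop:overlap}
Suppose that a PPT channel $\Psi$ preserves $\cA$. If $F_1,F_2$ are faces and $\psi_i\in\hi_{F_i}$ are unit vectors, then
\begin{equation}
|\ip{\psi_1}{\psi_2}|^2\leq\tr{P_{F_1\cap F_2}\Psi(\kb{\psi_1}{\psi_1})} \, .
\end{equation}
In particular, disjoint faces have orthogonal subspaces.
\end{proposition}

\begin{proof}
Let $X_{ij}=\Psi(\kb{\psi_i}{\psi_j})$. Since $\Psi$ preserves $m$, the state $X_{ii}$ is supported in $\hi_{F_i}$. Positivity of the block matrix $(X_{ij})$ gives $X_{12}=P_{F_1}X_{12}P_{F_2}$. Positivity of $(X_{ji})$ gives $X_{12}=P_{F_2}X_{12}P_{F_1}$. Hence $X_{12}=PX_{12}P$ with $P=P_{F_1\cap F_2}$. The claim follows because the $2\times2$ matrix $(\tr{PX_{ij}P})$ is positive and $\tr{X_{12}}=\ip{\psi_2}{\psi_1}$.
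\end{proof}

\section{An infinite hierarchy}\label{sec:hierarchy}

We first describe a way to enlarge a broadcastable set. It combines unambiguous discrimination \cite{Ch98} with probabilistic cloning \cite{DG98}. The channel either identifies its input or clones it into a less distinguishable family of states. The second step can always be taken because there are infinitely many such families.

Let $a^0$ be a tuple of effects on $\hi_0$ that is broadcast by a channel $\Lambda^0$. Choose states $\sigma_1,\ldots,\sigma_r$ on $\hi_0$, where $r\geq2$, and denote their probability vectors by $p_1,\ldots,p_r$. Let $z\in\mathbb{R}^n$ list an arbitrary probability distribution for each of the observables.

For $k\geq1$ we set $s_k=2^{-3^{-k}}$, so that $s_k=s_{k+1}^3$ and $s_k\to1$. Let $\hi_k=\mathbb{C}^r$ have a basis of unit vectors $\psi_{k,1},\ldots,\psi_{k,r}$ with pairwise inner products $s_k^2$. Let $\chi_{k,i}$ be the dual basis, $\ip{\chi_{k,i}}{\psi_{k,j}}=\delta_{ij}$. We define
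\begin{equation}
G_{k,i}=(1-s_k)\kb{\chi_{k,i}}{\chi_{k,i}} \, ,\qquad G_{k,0}=\id-\sum_{i=1}^rG_{k,i} \, .
\end{equation}
The operator $G_{k,0}$ is positive, since $\ip{\psi_{k,i}}{G_{k,0}\psi_{k,j}}=s_k^2+(s_k-s_k^2)\delta_{ij}$. Therefore
\begin{equation}\label{eq:enlarged}
a=a^0\oplus\bigoplus_{k\geq1}\Bigl(zG_{k,0}+\sum_{i=1}^rp_iG_{k,i}\Bigr)
\end{equation}
lists the effects of a set of observables on $\hi=\bigoplus_{k\geq0}\hi_k$. Its matrix elements are
\begin{equation}\label{eq:elements}
\ip{\psi_{k,i}}{\hat a\,\psi_{k,j}}=
\begin{cases}
s_k\hat z+(1-s_k)\hat p_i \, , & i=j \, ,\\
s_k^2\hat z \, , & i\neq j \, .
\end{cases}
\end{equation}

\begin{proposition}\label{prop:construction}
The observables defined by \eqref{eq:enlarged} are broadcastable. If $\Lambda^0$ has Kraus operators of rank one, they are $r$-broadcastable.
\end{proposition}

\begin{proof}
Define $L_k:\hi_k\to\hi\otimes\hi$ by $L_k\psi_{k,i}=s_{k+1}\,\psi_{k+1,i}\otimes\psi_{k+1,i}$. Writing $\varrho_k$ for the compression of $\varrho$ to $\hi_k$, we set
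\begin{equation}
\Lambda(\varrho)=\Lambda^0(\varrho_0)+\sum_{k\geq1}\Bigl(L_k\varrho_kL_k^*+(1-s_{k+1}^2)\sum_{i=1}^r\ip{\chi_{k,i}}{\varrho_k\chi_{k,i}}\,\sigma_i\otimes\sigma_i\Bigr) \, .
\end{equation}
The tuple $\Lambda^*(\hat a\otimes\id)$ is block diagonal and agrees with $\hat a$ on $\hi_0$. Fix $k\geq1$ and write $s=s_{k+1}$. By \eqref{eq:elements}, the matrix element of $\Lambda^*(\hat a\otimes\id)$ between $\psi_{k,i}$ and $\psi_{k,j}$ is $s^6\hat z$ for $i\neq j$. For $i=j$ it is
\begin{equation}
s^2\bigl(s\hat z+(1-s)\hat p_i\bigr)+(1-s^2)\hat p_i=s^3\hat z+(1-s^3)\hat p_i \, .
\end{equation}
Since $s^3=s_k$, these agree with \eqref{eq:elements}. The same calculation applies to the other output, so \eqref{eq:broad} holds. The operators $L_k$ have rank $r$, and the last term of $\Lambda$ has Kraus operators of rank one.
\end{proof}

In the rest of this section we take $\hi_0=\mathbb{C}^r$, $a^0=\sum_ip_i\kb{i}{i}$ and $\sigma_i=\kb{i}{i}$. This tuple is broadcast by measuring and copying the basis.

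The simplest case is $r=2$ with $p_1=(1,0,0)$, $p_2=(0,1,0)$ and $z=(0,0,1)$. We obtain a broadcastable three-outcome observable $\A$ whose range is the probability triangle with the vertex $z$ removed. The two edges leading to $z$ are disjoint faces, and their subspaces contain the nonorthogonal vectors $\psi_{k,1}$ and $\psi_{k,2}$. By Prop.~\ref{prop:overlap}, \emph{no PPT channel preserves $\A$}. Hence $\kappa(\A)=2$. The same conclusion holds for the pair of binary observables determined by the effects $\A(1)$ and $\A(2)$, because their effects span the same linear space.

One more outcome is enough to produce every possible rank.

\begin{proposition}\label{prop:hierarchy}
Let $\dim\hi=\infty$. For every $r\in\{1,2,\ldots,\infty\}$ there is a broadcastable four-outcome observable $\A$ with $\kappa(\A)=r$. Moreover, no channel of Schmidt number less than $r$ preserves $\A$.
\end{proposition}

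\begin{proof}
For $r=1$ any sharp observable will do. Let $z=(0,0,0,1)$. In the triangle of distributions with vanishing fourth entry, choose distinct points $p_1,p_2,\ldots$ on a circle. For each $i$ there is an affine function $\ell_i$ that vanishes at $z$ and on the tangent at $p_i$, and satisfies $\ell_i(p_j)>0$ for $j\neq i$.

For $2\leq r<\infty$, let $\A_r$ be the observable \eqref{eq:enlarged} built from $z,p_1,\ldots,p_r$. It is $r$-broadcastable by Prop.~\ref{prop:construction}. For $i\leq r$, the operator
\begin{equation}\label{eq:ell}
\ell_i(a)=\sum_{j=1}^r\ell_i(p_j)\Bigl(\kb{j}{j}\oplus\bigoplus_kG_{k,j}\Bigr)
\end{equation}
is positive. Its kernel $\hik_i$ is the closed span of $|i\rangle$ and the vectors $\psi_{k,i}$, $k\geq1$. Nonzero vectors taken from different subspaces $\hik_i$ are linearly independent, as one sees by looking at each block separately.

Suppose that $\Psi$ preserves $\A_r$ and has Schmidt number less than $r$. Let $\omega$ be the state obtained by applying $\Psi$ to the second factor of $r^{-1/2}\sum_i|i\rangle\otimes\psi_{k,i}$. Then $\tr{\omega\,\kb{i}{i}\otimes\ell_i(a)}=0$ for every $i$. In a decomposition of $\omega$ into pure states, almost every vector is therefore of the form $\sum_i|i\rangle\otimes\phi_i$ with $\phi_i\in\hik_i$.

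The Schmidt rank of such a vector is the number of nonzero $\phi_i$. If this is less than $r$, then the expectation value of $J=\sum_{i,j}\kb{i}{j}\otimes\id$ is $\|\sum_i\phi_i\|^2\leq r-1$. Thus $\tr{\omega J}\leq r-1$. However, $\Psi$ does not change the first marginal, so
\begin{equation}
\tr{\omega J}=1+(r-1)s_k^2 \, .
\end{equation}
This exceeds $r-1$ for large $k$, which is a contradiction. Taking a marginal does not increase the Schmidt number, hence $\kappa(\A_r)=r$.

Finally, $\A=\bigoplus_{r\geq2}\A_r$ is broadcast by first measuring which summand the system is in. In a summand with $r<i$ the operator \eqref{eq:ell} is injective. The kernels of the operators $\ell_i(a)$ on the whole space are thus still independent, and the previous argument applies for every finite $r$.
\end{proof}

The operator $J$ used here is the familiar witness of multilevel coherence; see \cite{Ri18}.

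Let $\mathcal{B}_r$ denote the set of $r$-broadcastable pairs and $\mathcal{B}$ the set of broadcastable pairs. Applying Prop.~\ref{prop:hierarchy} to the pairs $(\A,\A)$, we find that in infinite dimension
\begin{equation}\label{eq:chain}
\mathcal{B}_1\subsetneq\mathcal{B}_2\subsetneq\cdots\subsetneq\bigcup_{r<\infty}\mathcal{B}_r\subsetneq\mathcal{B} \, .
\end{equation}
The hierarchy of \cite{H16} continues from $\mathcal{B}$ towards the weaker relations.

\section{Consequences of broadcastability}\label{sec:structure}

We now turn to upper bounds on $\kappa$. Throughout this section $\Lambda$ broadcasts $\cA$. After averaging over the exchange of the outputs, we may assume that $\Lambda^*(X\otimes Y)=\Lambda^*(Y\otimes X)$. Let $\Phi$ be the common marginal. The channels $\Lambda_0=\mathrm{id}$ and $\Lambda_{k+1}=(\Lambda_k\otimes\Lambda_k)\circ\Lambda$ have $2^k$ and $2^{k+1}$ outputs, and each single marginal of $\Lambda_k$ is $\Phi^k$.

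By an \emph{operator measure} we mean a positive operator valued Borel measure on a bounded subset of $\mathbb{R}^n$, not necessarily normalized. For such a measure we write $[\Q]=\int\hat x\,\Q(dx)$.

\subsection{An unbiased estimator}

The first step is to estimate $m(\varrho)$ from many outputs. Iteration and averaging are standard in this context \cite{BBLW07,J24}. The additional point here is to keep track of the faces.

\begin{proposition}\label{prop:estimator}
There is a normalized operator measure $\M$ on $K$ with the following properties:
\begin{itemize}
\item[(a)] $[\M]=\hat a$.
\item[(b)] $\Phi^*(\M(X))=\M(X)$ for every Borel set $X$.
\item[(c)] If $F$ is a face and $m(\varrho)\in F$, then the distribution of $\M$ in $\varrho$ is concentrated on $\overline F$.
\end{itemize}
Moreover, $W$ has at most countably many faces.
\end{proposition}

\begin{proof}
Consider the observable that assigns the effect $a_i/n$ to the point $ne_i$, where $e_i$ is the $i$th standard basis vector, and the remaining effect to the origin. Its mean is $a$. Measure it on each of the $N=2^k$ outputs of $\Lambda_k$ and report the average $\bar y$ of the outcomes $y_1,\ldots,y_N$. This defines a POVM on the cube $[0,n]^n$ that satisfies (a).

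Suppose that $m(\varrho)\in F$. The $i$th output has the probability vector $m(\varrho)$, and it is a finite mixture of its conditional states given $y_1,\ldots,y_{i-1}$. Hence $m_i=\mathbb{E}[y_i|y_1,\ldots,y_{i-1}]$ lies in $F$. The martingale differences $y_i-m_i$ are orthogonal, so
\begin{equation}
\mathbb{E}\operatorname{dist}(\bar y,F)^2\leq\mathbb{E}\Bigl|\frac1N\sum_i(y_i-m_i)\Bigr|^2\leq\frac{n^2}{N} \, .
\end{equation}

POVMs on the cube correspond to unital positive maps on continuous functions, and these form a compact set under pointwise ultraweak convergence. A cluster point $\M_0$ as $k\to\infty$ satisfies (a) and (c). These two properties define a closed convex set that is invariant under $\Phi^*$. Since $\Phi^*$ is normal, a cluster point $\M$ of the averages $l^{-1}\sum_{j<l}\Phi^{*j}\M_0$ satisfies also (b). Property (c) for $F=W$ shows that $\M$ is concentrated on $K$.

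For the last claim, let $\mu$ be the distribution of $\M$ in a faithful state. Let $F$ be a $d$-dimensional face with affine hull $L$. If $L'\subsetneq L$ is an affine subspace, possibly empty, choose $\varrho$ with $m(\varrho)\in F\setminus L'$. Properties (a) and (c) imply that $\tr{\varrho\M(L\setminus L')}>0$, hence $\mu(L\setminus L')>0$. It follows that $d+1$ independent $\mu$-distributed points have the affine hull $L$ with positive probability. These events are disjoint for different $d$-dimensional faces, so there are only countably many.
\end{proof}

The last claim is analogous to a property of convex cores of measures \cite{CM01}. It implies that $W$ and the cone $\widehat W=\{t\hat q:t\geq0,\ q\in W\}$ are Borel sets.

We call a tuple of bounded operators \emph{classical} if it is a countable sum $\sum_j\hat q_jG_j$ with $q_j\in W$ and $G_j\geq0$. Convergent countable sums of classical tuples are classical. Further, $\int g\,d\Q$ is classical whenever $\Q$ is an operator measure and $g$ is a bounded Borel function with values in $\widehat W$. To see this, cover the relative interiors of the faces by countably many simplices with vertices in $W$, and expand $g$ in barycentric coordinates.

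If $\hat a$ itself is classical, choose states with $m(\sigma_j)=q_j$. Then
\begin{equation}\label{eq:mp}
\varrho\mapsto\sum_j\tr{\varrho G_j}\,\sigma_j\otimes\sigma_j
\end{equation}
is a channel that broadcasts $\cA$. The only obstacle is thus the part of $\M$ that lies on $K\setminus W$.

\subsection{Reserves}

We will move this part into $W$ by mixing it with small amounts of mass taken from $W$. To have enough mass available, we average several outcomes of $\M$.

Let $w$ be a rational probability vector whose length is $2^k$ for some $k$. We denote by $\M_w$ the POVM that measures $\M$ on each output of $\Lambda_k$ and reports $\sum_iw_ix_i$. Fix a mixture $\N=\sum_w\lambda_w\M_w$ of all of these, with every $\lambda_w>0$. Clearly $[\N]=\hat a$. Since $\Phi^*\M_w=\M_{(w,0,\ldots,0)}$, we may replace $\N$ by $\sum_{j\geq0}2^{-j-1}\Phi^{*j}\N$ and assume that $\Phi^*\N\leq2\N$.

For each face $F$ we fix a point $p_F\in\ri F$ and define
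\begin{equation}
f_F(x)=\tfrac12\sup\{t\geq0:\hat x-t\hat p_F\in\widehat W\}\quad\text{for }x\in W \, .
\end{equation}
We put $f_F=0$ outside $W$. The function $f_F$ is Borel, takes values in $[0,\frac12]$, and is strictly positive on $\ri E$ for every face $E\supseteq F$. The \emph{reserve} of $F$ is the operator $D_F=\int f_F\,d\N$. It satisfies
\begin{equation}\label{eq:super}
0\leq D_F\leq\id \, ,\qquad\Phi^*(D_F)\leq2D_F \, .
\end{equation}
We also fix numbers $\eta_F>0$ with $\sum_F\eta_F=1$.

\begin{proposition}\label{prop:split}
Suppose that $\M=\sum_l\Q_l$ is a countable sum of operator measures. Then
\begin{equation}\label{eq:split}
\hat a=C+\sum_F\eta_F\,\hat p_FD_F+\sum_\alpha[\Q'_\alpha] \, ,
\end{equation}
where $C$ is classical and each of the countably many operator measures $\Q'_\alpha$ satisfies $\Q'_\alpha\leq\Phi^{*k}\Q_l$ for some $k$ and $l$.
\end{proposition}

\begin{proof}
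For $x\in W$ we have $\hat x-f_F(x)\hat p_F\in\widehat W$. Therefore $[\N|_W]-\hat p_FD_F$ is classical for each $F$. Averaging with the weights $\eta_F$ gives the first two terms of \eqref{eq:split}. The rest is
\begin{equation}
[\N|_{K\setminus W}]=\sum_w\sum_i\lambda_ww_i\int_{\sum_jw_jx_j\notin W}\hat x_i\;\Lambda_k^*\bigl(\M(dx_1)\otimes\cdots\otimes\M(dx_{2^k})\bigr) \, ,
\end{equation}
where $2^k$ is the length of $w$. In the term labeled by $(w,i)$, insert $\M=\sum_l\Q_l$ in the $i$th factor and integrate over the other variables. Each resulting measure in the variable $x_i$ is bounded by $\Phi^{*k}\Q_l$.
\end{proof}

\begin{definition}
An operator measure $\Q$ is \emph{controlled} by a face $F$ if it is concentrated on $\overline F$ and $\Q(K)\leq cD_F$ for some $c>0$.
\end{definition}

By \eqref{eq:super}, if $\Q$ is controlled by $F$, then so is every $\Q'\leq\Phi^{*k}\Q$. A controlled measure can be absorbed by an arbitrarily small share of the reserve. Namely, for every $\varepsilon>0$ the tuple
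\begin{equation}\label{eq:absorb}
[\Q]+\varepsilon\hat p_FD_F=\int\Bigl(\hat x+\frac\varepsilon c\hat p_F\Bigr)\Q(dx)+\varepsilon\hat p_F\Bigl(D_F-\frac{\Q(K)}c\Bigr)
\end{equation}
is classical by \eqref{eq:segment}.

\subsection{Regular points}

\begin{definition}
A point $x\in K$ is \emph{regular} if there is a smallest face of $W$ whose closure contains $x$. We denote by $X_F$ the set of regular points for which this face is $F$.
\end{definition}

The set $X_F=\overline F\setminus\bigcup_{E\not\supseteq F}\overline E$ is Borel. The following is the key step. It says that $\M$ is absolutely continuous with respect to the reserves at all regular points, in the spirit of Ando's notion for positive operators \cite{An76}.

\begin{proposition}\label{prop:control}
For every face $F$, the restriction of $\M$ to $X_F$ is a countable sum of measures controlled by $F$.
\end{proposition}

\begin{proof}
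Write $T=\M(X_F)$ and $D=D_F$. We first show that $\ker D\subseteq\ker T$.

Suppose that some state satisfies $\tr{\varrho D}=0<\tr{\varrho T}$. Among such states choose $\varrho$ so that the face $E$ with $m(\varrho)\in\ri E$ has the least dimension. By Prop.~\ref{prop:estimator}(c) the set $\overline E$ meets $X_F$, hence $F\subseteq E$.

Choose $k$ with $2^k\tr{\varrho T}>n$ and measure $\M$ on each output of $\Lambda_k(\varrho)$. By Prop.~\ref{prop:estimator}(b), every outcome has the distribution of $\M$ in $\varrho$. All outcomes thus lie in $\overline E$ almost surely, and the expected number of outcomes in $X_F$ exceeds $n$. We can therefore select $n+1$ outputs whose outcomes $x_0,\ldots,x_n$ are simultaneously in $X_F$ with positive probability.

Fix $i$, and let $\sigma_y$ be the conditional state of the $i$th selected output, given the other $n$ selected outcomes $y$. These density operators exist because the trace class has the Radon--Nikod\'ym property \cite{DU77}. Their average is $\Phi^k(\varrho)$, so \eqref{eq:super} gives $\tr{\sigma_yD}=0$ almost surely. Also,
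\begin{equation}
m(\sigma_y)=\mathbb{E}[x_i|y]\in W\cap\overline E=E \, .
\end{equation}
If $\mathbb{P}(x_i\in X_F|y)=\tr{\sigma_yT}$ is positive, the minimality of $E$ forces $m(\sigma_y)\in\ri E$. For almost every such $y$, the outcome $x_i$ then has a positive conditional probability of avoiding any given proper face of the compact convex set $\overline E$.

Let $d_l$ be the dimension of the smallest face of $\overline E$ that contains $x_0,\ldots,x_l$. It is measurable, being the largest dimension of a ball in $\overline E$ centered at the average of these points. We claim that for $l=0,\ldots,n$ the event
\begin{equation}\label{eq:event}
d_l\geq\min(l,\dim E) \, ,\qquad x_{l+1},\ldots,x_n\in X_F
\end{equation}
has positive probability. This is clear for $l=0$. Assume it for some $l<n$ and take $i=l+1$. There is then a set of $y$ of positive probability on which the conditions in \eqref{eq:event} not involving $x_i$ hold and $\mathbb{P}(x_i\in X_F|y)>0$. For such $y$, either $d_l=\dim E$ already, or $d_{l+1}>d_l$ with positive conditional probability. This proves the claim.

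The case $l=n$ shows that the average of $x_0,\ldots,x_n$ lies in $\ri E$ with positive probability. Hence $\tr{\varrho\N(\ri E)}>0$. Since $f_F>0$ on $\ri E$, we get $\tr{\varrho D}>0$, a contradiction.

Now let $\Pi$ be the projection onto $\ker D$, so that $T\Pi=0$. By the spectral theorem, $\id-\Pi=\sum_{l\geq1}S_l$ with projections $S_l\leq2^lD$. Define
\begin{equation}
R(Y)=\Lambda^*(Y\otimes\Pi) \, ,\qquad R_l(Y)=\Lambda^*(Y\otimes S_l) \, .
\end{equation}
Then $\Phi^*=R+\sum_lR_l$. The measure $\Q=\M|_{X_F}$ is invariant under $\Phi^*$, so for every $h\geq1$
\begin{equation}\label{eq:expand}
\Q=\sum_{j<h}\sum_lR^jR_l\Q+R^h\Q \, .
\end{equation}
Each term of the double sum is controlled by $F$, because
\begin{equation}
R^jR_l(T)\leq\Phi^{*(j+1)}(S_l)\leq2^{l+j+1}D \, .
\end{equation}
It remains to show that the last term of \eqref{eq:expand} tends to zero. If $0\leq Y\leq T$, then $0\leq R(Y)\leq T$ and $Y\Pi=0$. By the symmetry of $\Lambda$,
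\begin{equation}
2R(Y)=\Lambda^*(Y\otimes\Pi+\Pi\otimes Y) \, .
\end{equation}
The two summands have orthogonal supports, so $\|R(Y)\|\leq\frac12\|Y\|$. Thus $\|R^h(T)\|\leq2^{-h}$.
\end{proof}

\section{Classical broadcasting}\label{sec:classical}

\begin{definition}
A probability range $W$ is \emph{regular} if any two of its faces satisfy
\begin{equation}\label{eq:regular}
\overline{F_1}\cap\overline{F_2}=\overline{F_1\cap F_2} \, .
\end{equation}
\end{definition}

This is equivalent to every point of $K$ being regular. Indeed, under \eqref{eq:regular} the faces whose closures contain a given point are closed under intersection, and one of least dimension is the smallest. The converse is immediate.

Closed ranges are regular, which covers all finite dimensional systems. Intervals are regular, and so are relatively open ranges, which have no proper faces. The last case occurs when no nonconstant real linear combination of the effects has an eigenvalue at an end of its spectrum. The triangle with one vertex removed is not regular.

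\begin{proposition}\label{prop:main}
Let $\cA$ be a finite set of observables with the probability range $W$. If $W$ is regular, the following are equivalent:
\begin{itemize}
\item[(i)] $\cA$ is broadcastable.
\item[(ii)] $\cA$ is $1$-broadcastable.
\item[(iii)] There are a POVM $\{G_j\}$ with countably many outcomes and states $\sigma_j$ such that $a=\sum_jm(\sigma_j)G_j$.
\end{itemize}
If $W$ is not regular and $\cA$ is broadcastable, then there is a broadcastable set with the same range $W$ that is preserved by no PPT channel.
\end{proposition}

\begin{proof}
The channel \eqref{eq:mp} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Assume that $W$ is regular and (i) holds. The sets $X_F$ partition $K$, so Prop.~\ref{prop:control} writes $\M$ as a countable sum of controlled measures. In \eqref{eq:split}, each $\Q'_\alpha$ is then controlled by some face $F_\alpha$. Choose $\varepsilon_\alpha>0$ so that $\sum_{\alpha:F_\alpha=F}\varepsilon_\alpha\leq\eta_F$ for every $F$. By \eqref{eq:absorb}, each tuple $[\Q'_\alpha]+\varepsilon_\alpha\hat p_{F_\alpha}D_{F_\alpha}$ is classical. The unused reserves are classical as well. All components in \eqref{eq:split} are positive, so the sum may be rearranged. Hence $\hat a$ is classical, which is (iii).

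Suppose then that $z\in\overline{F_1}\cap\overline{F_2}$ but $z\notin\overline{F_1\cap F_2}$. Apply the construction \eqref{eq:enlarged} with $r=2$ and $p_i\in\ri F_i$, taking $a^0$ to be the effects of $\cA$. The enlarged set is broadcastable by Prop.~\ref{prop:construction}.

Its range is still $W$. A state on $\hi_k$, $k\geq1$, has a probability vector $g_0z+g_1p_1+g_2p_2$ with $g_0<1$. This is a convex combination of the points $g_0z+(1-g_0)p_i$, which lie in $W$ by \eqref{eq:segment}. Countable mixtures of points of $W$ are in $W$, since they are attained by mixtures of states on $\hi_0$.

By \eqref{eq:elements}, $m(\psi_{k,i})$ lies in $F_i$ and tends to $z$. If a PPT channel $\Psi$ preserved the enlarged set, Prop.~\ref{prop:overlap} would give
\begin{equation}
\tr{P_{F_1\cap F_2}\Psi(\kb{\psi_{k,1}}{\psi_{k,1}})}\geq s_k^4\to1 \, .
\end{equation}
Then $F_1\cap F_2$ is nonempty, and the trace distance from these output states to their normalized compressions to $\hi_{F_1\cap F_2}$ tends to zero. As $\Psi$ preserves $m$, we would have $z\in\overline{F_1\cap F_2}$. This is a contradiction.
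\end{proof}

As an application, let $U$ and $V$ be multiplication by $\cos\theta$ and $\sin\theta$ on the $L^2$ space of the circle. Consider the binary observables with the effects $\frac12(\id\pm U)$ and $\frac12(\id\pm V)$. Their range is an open disc, hence regular. Condition (iii) would give $U=\sum_ju_jG_j$ and $V=\sum_jv_jG_j$ with $u_j^2+v_j^2<1$. The Kadison--Schwarz inequality would then yield
\begin{equation}
\id=U^2+V^2\leq\sum_j(u_j^2+v_j^2)G_j \, ,
\end{equation}
which is impossible. These two commuting observables are therefore not broadcastable, so the assumption of finite dimension in \cite[Prop.~2]{H16} cannot be dropped.

\section{Observables with two or three outcomes}

A single binary observable is always $1$-broadcastable. Its range is an interval, and an endpoint missing from this interval is not an eigenvalue of the corresponding effect. The spectral measure is thus concentrated on the range, and $\hat a$ is classical.

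A three-outcome observable, or a pair of binary observables, has a range of dimension at most two. We call a one-dimensional face an \emph{edge}. The next result determines the broadcasting rank in all such cases, without any regularity assumption.

\begin{proposition}\label{prop:plane}
Let $\cA$ be broadcastable and $\dim W\leq2$. If $\hi_{F_1}\perp\hi_{F_2}$ for all disjoint edges $F_1$ and $F_2$, then $\kappa(\cA)=1$. Otherwise $\kappa(\cA)=2$.
\end{proposition}

\begin{proof}
By Prop.~\ref{prop:overlap}, the orthogonality condition is necessary for $\kappa(\cA)=1$. It remains to prove the two upper bounds. By Prop.~\ref{prop:main} we may assume that $\dim W=2$. We use the notation of Sec.~\ref{sec:structure}.

Points of $W$ are regular. An irregular point $z$ therefore lies outside $W$, and it is the common endpoint of the closures of two disjoint edges $F_1,F_2$ on different supporting lines. There are countably many such points. Prop.~\ref{prop:control} takes care of all regular points, so we only need to study $T=\M(\{z\})$. We abbreviate $p_{F_i},P_{F_i},D_{F_i}$ to $p_i,P_i,D_i$.

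Introduce affine coordinates in the plane of $W$ by $y=z+\sum_i\beta_i(y)(p_i-z)$. Both coordinates are nonnegative on $K$. The positive operators $b_i=\int\beta_i\,d\M$ satisfy
\begin{equation}\label{eq:b}
\hat a=\hat z\,\id+\sum_ib_i(\hat p_i-\hat z) \, ,\qquad\ker b_1=\hi_{F_2} \, ,\qquad\ker b_2=\hi_{F_1} \, .
\end{equation}
Choose a rational $0<t<1$ with $t(\beta_1+\beta_2)\leq1$ on $K$. The triangle with the vertices $z,p_1,p_2$ lies in $W$, apart from $z$. It follows that $f_{F_i}((1-t)z+ty)\geq\frac t2\beta_i(y)$ for all $y\in K$. Keeping only the term $w=(1-t,t)$ of $\N$, we obtain
\begin{equation}\label{eq:corner}
\Lambda^*(T\otimes b_i)\leq c_0D_i\qquad(i=1,2)
\end{equation}
for some constant $c_0$. There are now two cases.

\emph{Case 1: $\|P_1P_2\|<1$.} The operator $\Pi=\frac12(P_1+P_2)$ has norm less than one. By \eqref{eq:b} and the spectral theorem, $\id-\Pi=\sum_lS_l$, where each $S_l\geq0$ is bounded by a multiple of $b_1$ or of $b_2$. With $R(Y)=\Lambda^*(Y\otimes\Pi)$, the expansion \eqref{eq:expand} gives
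\begin{equation}
T=\sum_{j\geq0}\sum_lR^j\bigl(\Lambda^*(T\otimes S_l)\bigr) \, ,
\end{equation}
since the remainder has norm at most $\|\Pi\|^h$. By \eqref{eq:corner} and \eqref{eq:super}, each term is bounded by a multiple of $D_1$ or of $D_2$. Hence $\M|_{\{z\}}$ is a sum of controlled measures.

Under the orthogonality condition this case applies to every irregular point. The proof of Prop.~\ref{prop:main} then gives $\kappa(\cA)=1$.

\emph{Case 2: $\|P_1P_2\|=1$.} Since $z\notin W$, the operator $b_1+b_2$ is injective. Thus $\id=\sum_lS_l$, with each $S_l\geq0$ bounded by a multiple of $b_1+b_2$. By \eqref{eq:corner}, $T=\sum_l\Lambda^*(T\otimes S_l)$ is a sum of operators $Y$ that satisfy
\begin{equation}\label{eq:Y}
0\leq Y\leq c(D_1+D_2)
\end{equation}
for some $c>0$. A bound of this form is inherited by all positive operators below $\Phi^{*k}(Y)$.

Fix such a $Y$ and $\varepsilon>0$. Douglas' factorization lemma \cite{Do66}, applied to the column operator with the entries $D_1^{1/2}$ and $D_2^{1/2}$, gives $Y^{1/2}=Y_1+Y_2$ with $Y_i^*Y_i\leq cD_i$. Choose unit vectors $\phi_i\in\hi_{F_i}$ for which $\gamma=\ip{\phi_1}{\phi_2}$ is positive and close to one. From \eqref{eq:b} we get
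\begin{equation}
\ip{\phi_1}{\hat a\,\phi_2}=\gamma\hat z \, ,\qquad\ip{\phi_i}{\hat a\,\phi_i}=\hat z+\delta_i(\hat p_i-\hat z) \, ,
\end{equation}
where $\delta_i=\ip{\phi_1-\phi_2}{b_i(\phi_1-\phi_2)}$ tends to zero as $\gamma\to1$. For $e$ in an orthonormal basis of $\hi$, define the operators
\begin{equation}
L_e=\frac1\gamma\sum_{i=1}^2\kb{\phi_i\otimes\phi_i}{e}\,Y_i \, ,
\end{equation}
which have rank at most two. Then
\begin{equation}\label{eq:ranktwo}
\sum_eL_e^*(\hat a\otimes\id)L_e=\sum_eL_e^*(\id\otimes\hat a)L_e=\hat z\,Y+\sum_iu_i\,Y_i^*Y_i \, ,
\end{equation}
with $u_i=\gamma^{-2}\ip{\phi_i}{\hat a\,\phi_i}-\hat z$. The vector $u_i$ lies in the span of $\hat z$ and $\hat p_i$, and it tends to zero as $\gamma\to1$. Since $p_i\in\ri F_i$, we can choose $\gamma$ so that $\frac\varepsilon c\hat p_i-u_i\in\widehat W$ for $i=1,2$. The tuple $\hat zY+\varepsilon(\hat p_1D_1+\hat p_2D_2)$ is then the sum of \eqref{eq:ranktwo} and the classical tuple
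\begin{equation}
\sum_i\Bigl(\frac\varepsilon c\hat p_i-u_i\Bigr)Y_i^*Y_i+\varepsilon\sum_i\hat p_i\Bigl(D_i-\frac{Y_i^*Y_i}c\Bigr) \, .
\end{equation}

To finish, write $\M$ as a countable sum of controlled measures and of point masses of the type \eqref{eq:Y} from Case 2. The measures $\Q'_\alpha$ in \eqref{eq:split} are of the same two types. Give each of them a positive share of the one or two reserves it needs, keeping the total share of $D_F$ at most $\eta_F$. This writes $\hat a$ as a classical tuple plus countably many tuples \eqref{eq:ranktwo}. The classical part is realized as in \eqref{eq:mp}. Together with the operators $L_e$, it defines a channel that satisfies \eqref{eq:broad} and has Kraus operators of rank at most two.
\end{proof}

Combined with Sec.~\ref{sec:hierarchy}, this gives sharp thresholds in infinite dimension: \emph{the largest broadcasting rank is $1$ for two outcomes, $2$ for three outcomes, and $\infty$ for four or more.}

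\section{Discussion}

In finite dimension, broadcastability marks the point where a simultaneous measurement can be carried out with classical copying. In infinite dimension that role belongs to $1$-broadcastability, and infinitely many relations lie between the two. Consequently, the equivalence of broadcastability and noncontextuality found in \cite{J24} does not extend to the normal ontological models of \cite{J26}, even for one three-outcome observable. It does extend to every finite set of observables with a regular range.

The separation concerns exact broadcasting, which is the notion defined in \cite{H16}. If $\cA$ is broadcastable and $p\in\ri W$, then Prop.~\ref{prop:estimator} and \eqref{eq:segment} show that $(1-\varepsilon)\hat a+\varepsilon\hat p\,\id$ is classical for every $0<\varepsilon\leq1$. A measure-and-prepare channel can therefore make the error arbitrarily small, while removing it entirely may require an unbounded quantum memory.

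We have not found a formula for $\kappa$ when the range is irregular and has dimension three or more. Our upper bounds also rely on the range being finite dimensional. It remains open what replaces regularity for observables with infinitely many outcomes.

\end{document}
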